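\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ee}{\mathrm e}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title[The optimal form of Pyber's bound]{The optimal form of Pyber's bound for primitive groups of large base size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20C99}
\keywords{base size, primitive permutation group, classical group, irreducible linear group}

\begin{abstract}
Let $G$ be a finite primitive permutation group of degree $n$ and minimal base size $b(G)$, and put $\lambda=\log|G|/\log n$. We prove that $b(G)\le\max\{2\lambda,\lambda+8\}$. Thus the constant $24$ in the bound $b(G)\le 2\lambda+24$ of Halasi, Liebeck and Mar\'oti can be replaced by $7$ in general, and by $0$ as soon as $b(G)\ge16$. The latter result is best possible: for every $b\ge16$, the infimum of $\lambda$ over the primitive groups of base size $b$ is exactly $b/2$.
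\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G$ of finite degree $n>1$ is a set of points which no non-identity element of $G$ fixes pointwise. We write $b(G)$ for the least size of a base, and
\[
\lambda(G)=\frac{\log|G|}{\log n}.
\]
Elements of $G$ are determined by their effect on a base, so $b(G)\ge\lambda(G)$.

Pyber \cite{Py} conjectured that $b(G)=O(\lambda(G))$ for primitive groups. After the non-affine case had been completed by Burness and Seress \cite{BS}, and primitive linear groups had been treated by Liebeck and Shalev \cite{LS}, the conjecture was proved by Duyan, Halasi and Mar\'oti \cite{DHM}. Halasi, Liebeck and Mar\'oti \cite{HLM} then obtained the explicit bound
\begin{equation}\label{hlm}
b(G)\le2\lambda(G)+24.
\end{equation}
They also gave groups of unbounded base size with $b(G)$ close to $2\lambda(G)-2$. This settles the coefficient of $\lambda(G)$ but leaves the additive constant open. Since then, exact or optimal results have been found for several families of groups \cite{B21,dVRD,Hu,MeS,MS}, and in terms of the degree alone \cite{MRD}. As far as we know, however, \eqref{hlm} has remained the best general bound in terms of $\lambda(G)$. We prove the following.

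\begin{thm}\label{main}
Every finite primitive permutation group $G$ of degree $n$ satisfies
\[
b(G)\le\max\left\{2\,\frac{\log|G|}{\log n},\ \frac{\log|G|}{\log n}+8\right\}.
\]
\end{thm}

No positive constant can be subtracted from the first term, however large the base size.

\begin{prop}\label{sharp}
For every integer $b\ge3$ and every $\varepsilon>0$ there is a primitive group $G$ with $b(G)\ge b$ and $2\lambda(G)<b+\varepsilon$.
\end{prop}

Together these results determine the optimal bound for all base sizes from $16$ on.

\begin{cor}\label{cor}
Let $G$ be a primitive permutation group of degree $n$.
\begin{itemize}
\item[(i)] We have $b(G)\le2\lambda(G)+7$.
\item[(ii)] If $b(G)\ge16$, then $b(G)\le2\lambda(G)$; that is, $n^{b(G)}\le|G|^2$.
\end{itemize}
Moreover, for each $b\ge16$ the infimum of $\lambda(G)$ over the primitive groups with $b(G)=b$ equals $b/2$.
\end{cor}

We conjecture that $n^{b(G)}\le|G|^2$ for every primitive group. This is trivial when $b(G)\le2$, but we have not been able to prove it for $3\le b(G)\le15$. The case $b(G)=3$ alone says that every primitive group with $|G|<n^{3/2}$ has a base of size $2$.

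The proof also shows where the term $2\lambda(G)$ comes from. If $b(G)>\lambda(G)+8$, then one of two things happens. Either the socle of $G$ is a power of an alternating group acting on subsets or of a classical group in a subspace action, or $G$ is affine and a point stabilizer has a classical component whose non-trivial constituents are natural modules or their duals.

We follow the division into cases used in \cite{DHM,HLM}, and we quote several results which depend on the Classification of Finite Simple Groups. Three things make it possible to remove the additive constant. First, for a classical group preserving a form in dimension $d$ we construct bases of $\lceil d/k\rceil$ subspaces of dimension $k$ when $d/k$ is large, over every finite field and with field automorphisms included. Second, we show that these bases fall into many orbits, so that no extra points are spent on the top group of a wreath product. Third, we reduce the affine case to the same construction.

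Section \ref{s:prel} contains two general lemmas. Alternating and classical groups are treated in Sections \ref{s:alt} and \ref{s:cl}. Theorem \ref{main} is proved for non-affine groups in Section \ref{s:nonaff} and for affine groups in Section \ref{s:aff}. Section \ref{s:cor} contains the proofs of Proposition \ref{sharp} and Corollary \ref{cor}.

\section{Preliminaries}\label{s:prel}

\subsection{Product actions}

For $X\le\Sym(\G)$ with $|\G|=m$, let $r(X,\ell)$ be the number of regular orbits of $X$ on $\G^\ell$. This number does not decrease on passing to a subgroup, and $r(X,\ell+1)\ge m\,r(X,\ell)$.

The \emph{distinguishing number} $D(P)$ of a permutation group $P$ is the least number of colours in a colouring of the points preserved only by the identity. By \cite[Theorem 1.2]{DHM},
\begin{equation}\label{dist}
D(P)\le48\,|P|^{1/t}\quad\text{if $P$ is transitive of degree $t$.}
\end{equation}
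The colouring arguments in the next proof come from \cite{BC,DHM}.

\begin{lem}\label{wr}
Let $X\le\Sym(\G)$ with $|\G|=m>1$, and let $G\le X\wr\Sym(t)$ act on $\G^t$, where $t\ge1$. Suppose that $G$ induces a transitive group $P$ on the coordinates, and that $|G|\ge c^t|P|$ with $c\ge1$. Let $\ell>\lambda(G)+7$ be an integer. Then $b(G)\le\ell$ in each of the following cases.
\begin{itemize}
\item[(i)] $r(X,7)\ge48$.
\item[(ii)] $c\ge48\,m^{b(X)-7}$.
\item[(iii)] For some $\delta\in\{0,1\}$ and some positive integer $\ell_0$,
\[
\ell>2\lambda(G)-\delta,\qquad c^2\ge m^{\ell_0-1+\delta},\qquad c\,r(X,\ell_0)\ge48\,m^{(\ell_0+\delta)/2}.
\]
\item[(iv)] $m\ge48$, and the pointwise stabilizer $S$ in $G$ of some set of at most six points has the following property: any element of $S$ fixing a coordinate acts trivially on the corresponding factor $\G$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $c|P|^{1/t}\le m^{\lambda(G)}<m^{\ell-7}$. A sequence of $\ell$ points of $\G^t$ assigns an element of $\G^\ell$ to each coordinate. It is a base if these elements lie in regular $X$-orbits and the orbits form a distinguishing colouring for $P$. So by \eqref{dist} it suffices in (i)--(iii) to show that $r(X,\ell)\ge48|P|^{1/t}$.

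In (i) we have $r(X,\ell)\ge48m^{\ell-7}$. In (ii) we have $\ell>b(X)$ and $r(X,\ell)\ge m^{\ell-b(X)}\ge48m^{\ell-7}/c$. In (iii) we have $\ell>2\log_mc-\delta\ge\ell_0-1$, so $r(X,\ell)\ge48m^{(\ell+\delta)/2}/c\ge48m^{\lambda(G)}/c$. Each of these bounds suffices.

In (iv), the elements of $S$ identify the factors in each $S$-orbit with one another unambiguously. After this identification $S$ merely permutes the coordinates. A further $\ell-6$ points provide $m^{\ell-6}\ge48|P|^{1/t}$ colours.
\end{proof}

Now let $X$ be an almost simple primitive group of degree $m$ with socle $T$, and put $\tau=\log|T|/\log m$. We shall prove that $X$ satisfies one of the following conditions.
\begin{itemize}
\item[(A)] $|T|\ge48\,m^{b(X)-7}$; equivalently, $\tau\ge b(X)-7+\log_m48$.
\item[(B)] For some integer $\ell_0$ we have $|T|^2\ge m^{\ell_0}$ and $|T|\,r(X,\ell_0)\ge48\,m^{(\ell_0+1)/2}$.
\end{itemize}
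Condition (B) holds with $\ell_0=b(X)+1$ whenever
\begin{equation}\label{B}
\tau\ge\tfrac12b(X)+\max\{\tfrac12,\log_m48\}.
\end{equation}
Condition (A) holds whenever $b(X)\le8$. This is clear if $b(X)\le7$ or if a point stabilizer $T_\alpha$ has order at least $48$. If $|T_\alpha|<48$ then $X_\alpha$ is soluble, and primitive groups with soluble point stabilizers have base size at most $5$ by \cite[Theorem 1]{B21}.

\subsection{Rigid families of linear maps}

Let $\F$ be a finite field or the ring $\F_q\times\F_q$. In the second case \emph{space}, \emph{subspace} and \emph{dimension} mean free module, free direct summand and rank, and we allow only those automorphisms of $\F$ which commute with the interchange of the two factors. Fix $\omega\in\F\setminus\{1\}$ moved by every non-trivial automorphism. (For $\F_q\times\F_q$ take $(\omega_0,0)$ with $\omega_0$ primitive.) Let $J$ denote a nilpotent Jordan block of the appropriate size.

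Call a family of linear maps $M\colon A\to B$ \emph{rigid} if their images span $B$ and the following holds: whenever $g,h$ are semilinear bijections of $A,B$ with the same associated automorphism, and $hM=Mg$ for all $M$ in the family, $g$ and $h$ are multiplication by the same scalar. The next lemma is a semilinear version of a device used in \cite{HLM,LS}.

\begin{lem}\label{rigid}\leavevmode
\begin{itemize}
\item[(i)] A semilinear bijection of $\F^k$ commuting with $\omega+J$ and $J^T$ is a scalar.
\item[(ii)] If $\{\dim A,\dim B\}=\{a,e\}$ with $1\le a\le e$, then there is a rigid family of at most $\max\{4,\lceil e/a\rceil+1\}$ maps $A\to B$. Three maps suffice if $e\in\{a,2a\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Conjugation by a $\psi$-semilinear map takes $\omega+J$ to the sum of $\omega^\psi$ and a nilpotent map. Hence $\omega^\psi=\omega$ and $\psi=1$. A matrix commuting with $J$ and $J^T$ is scalar.

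(ii) By transposing we may take $\dim A=a$; the families below contain an injective map, whose transpose is surjective. If $e<2a$, start with $\iota$, $\iota(\omega+J)$ and $\iota J^T$, where $\iota$ is an embedding. If $e\ge2a$, embed $A\oplus A$ in $B$ and start with $(1,0)$, $(0,1)$ and $(\omega+J,J^T)$. By (i), these three maps force $g$ to be a scalar. Add maps until the images span $B$. Then $h$ is the same scalar.
\end{proof}

\section{Alternating and symmetric groups}\label{s:alt}

\begin{thm}\label{alt}
Let $X$ be $\Alt(N)$ or $\Sym(N)$, $N\ge5$, acting primitively on a set of subsets or partitions of $\{1,\dots,N\}$. Then $X$ satisfies {\rm(A)} or {\rm(B)}.
\end{thm}

We may assume that $b=b(X)\ge9$. We use the estimate $|T|\ge(N/\ee)^N$ throughout.

\subsection{Action on subsets}

Let $X$ act on $k$-subsets, where $k\le N/2$, so $m=\binom Nk$. If $k=1$, then $N\ge b+1\ge10$ and $N!/2\ge\max\{N^{N/2},48N^{(N-1)/2}\}$, which gives \eqref{B}. Assume that $k\ge2$, and put $\ell=b-1\ge8$. We begin with a reformulation familiar from \cite{dVRD,Ha}.

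\begin{lem}\label{family}
Any $N$ distinct subsets of $\{1,\dots,\ell\}$ have total size greater than $\ell k$.
\end{lem}

\begin{proof}
Suppose not. A family of total size less than $\ell N/2$ is not closed under taking supersets, so one of its members can be enlarged by one element without creating a repetition. Hence there is a family of total size exactly $\ell k$. Choose one minimizing $\sum d_i^2$, where $d_i$ is the number of members containing $i$. If $d_i\ge d_j+2$, then in some member we can replace $i$ by $j$ without creating a repetition, and this lowers the sum. So every $d_i$ equals $k$. Regarding the $N$ members as points, we obtain $\ell$ sets of size $k$ which separate the points. This contradicts $\ell<b$.
\end{proof}

\step{Case 1: $2N\ge\ell(k+1)+3$.}
Here $N\ge14$. From $m\le N^k/k!$ we get
\[
\tau\ge\frac{N+\Theta}{k+1}\ge\frac\ell2+\frac{3/2+\Theta}{k+1},\qquad\text{where }\ \Theta=N\,\frac{\ln N+\ln k!-k-1}{k\ln N-\ln k!}>0.
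\]
We have $m\ge91$ if $k=2$, $m\ge816$ if $k=3$, and $m>48^2$ if $k\ge4$. So $\log_m48\le\frac12+\frac3{2(k+1)}$, and $\tau-\log_m48\ge(\ell-1)/2$. This gives (A) if $\ell\le11$.

Let $\ell\ge12$. Then $N\ge6k+8$, and in this range $\Theta$ increases with $N$. At $N=6k+8$ it exceeds $2.5$, $3.4$, $4.9$ for $k=2,3,4$ respectively. For $k\ge5$ we have $\ln N+\ln k!-k-1\ge0.48k$ and $k\ln N-\ln k!\le k\ln(\ee N/k)\le0.47N$, so $\Theta>k$. Thus for $k\ge3$ we have $\tau\ge b/2+1/2$ and $m\ge\binom{26}3>48^2$. For $k=2$ we have $\tau\ge b/2+5/6$ and $m\ge190$. In both cases \eqref{B} holds.

\step{Case 2: $2N\le\ell(k+1)+2$.}
If $N>2^{\ell-1}$, then $m\le2^N$ gives $\tau>\ell-3$, and (A) holds. Otherwise take $N$ distinct subsets of $\{1,\dots,\ell\}$ of least total size, and let $y+1$ be the largest size that occurs. Then $y<\ell/2$, and Lemma \ref{family} says that
\begin{equation}\label{tot}
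(y+1)N-\sum_{i\le y}(y+1-i)\binom\ell i>\ell k.
\end{equation}
The left side is $N-1\le\ell$ if $y=0$, and is $2N-\ell-2\le\ell k$ if $y=1$. So $y\ge2$. Hence $N>\binom{\ell+1}2+1$, which forces $k>\ell$ and $m>48^2$.

Put $x=\ell k/N$ and $u=\max\{0,x-y\}$. We have $N>\sum_{i\le y}\binom\ell i\ge\binom{\ell+1}y$. Together with \eqref{tot} this shows that $u<1$ and
\[
N\ge(1-u)^{-1}\binom{\ell+1}y\ge\ee^u\binom{\ell+1}y.
\]
The function $F(z)=\ell\ln\ell-z\ln z-(\ell-z)\ln(\ell-z)$ is concave, and is increasing for $z\le\ell/2$. The entropy bound for binomial coefficients gives $\ln m\le NF(x)/\ell$. Therefore
\begin{equation}\label{tau}
\tau\ge\frac{\ell(\ln N-1)}{F(x)}\ge\ell\cdot\frac{\ln\binom{\ell+1}y+u-1}{F(y)+uF'(y)}.
\end{equation}
Let $\kappa=1$ if $\ell\le11$ and $\kappa=7/6$ if $\ell\ge12$. We claim that, for $2\le y<\ell/2$ and $0\le u\le1$,
\begin{equation}\label{claim}
2\left(\ln\binom{\ell+1}y+u-1\right)\ge\kappa\,\bigl(F(y)+uF'(y)\bigr).
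\end{equation}

For $y=2$ the right side is at most $\kappa((2+u)\ln(\ell/2)+2)$. For fixed $\kappa$, the left side minus this quantity is linear in $u$ and increasing in $\ell$. It is positive for $u\in\{0,1\}$ and $(\ell,\kappa)\in\{(8,1),(12,7/6)\}$, so the claim holds for $y=2$.

Now put $\rho=(\ell-y)/y>1$. When $y$ is replaced by $y+1$, the right side of \eqref{claim} grows by at most $\kappa F'(y)=\kappa\ln\rho$. The left side grows by
\[
2\ln\frac{\rho y+1}{y+1}\ge\frac{2y}{y+1}\ln\rho\ge\frac43\ln\rho.
\]
This proves \eqref{claim}. By \eqref{tau} we now have $\tau\ge\kappa\ell/2$, which gives (A) for $\ell\le11$ and \eqref{B} for $\ell\ge12$.

\subsection{Action on partitions}

Let $X$ act on partitions into $s$ parts of size $a$. Morris and Spiga \cite[Theorem 1.1]{MS} determine the base size, and their result gives $b\le\max\{5,\lceil\log_s(a+3)\rceil+1\}$. Since $m\le s^N$, we have $\tau\ge\log_s(N/\ee)>\log_sa-\frac12$. As $b\ge9$, it follows that $b<\tau+4$, and (A) holds. Theorem \ref{alt} is proved.

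\section{Classical groups}\label{s:cl}

We use the term \emph{subspace action} in the sense of \cite{B07}.

\begin{thm}\label{classical}
An almost simple classical group $X$ in a primitive subspace action satisfies {\rm(A)} or {\rm(B)}.
\end{thm}

By a \emph{formed space} we mean a space $V$ of dimension $d\ge3$ over $\F$ with a non-degenerate form $(\,,\,)$ of one of four types: symplectic ($\F=\F_q$); orthogonal ($\F=\F_q$ and $d\ge7$, with quadratic form $Q$); unitary ($\F=\F_{q^2}$); or split Hermitian ($\F=\F_q\times\F_q$).

In the split case $V=V_0\oplus V_0^*$, with $((v,\phi),(v',\phi'))=(\phi'(v),\phi(v'))$. The associated simple group is $PSL(V_0)$, and the semisimilarities of $V$ induce all of its automorphisms. A subspace of $V$ has the form $U_0\oplus\mathrm{Ann}(W_0)$ with $\dim U_0+\dim W_0=d$. It is totally singular if $U_0\le W_0$, and non-degenerate if $V_0=U_0\oplus W_0$. In this way actions of linear groups on pairs of subspaces become actions on subspaces of a formed space.

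By \cite[Chapter 4]{KL}, \cite{Kl} and \cite[Chapter 8]{BHR}, a primitive subspace action of $X$ on $\G$ is equivalent to one of the following, where $k\le d/2$.
\begin{itemize}
\item[(1)] $X$ is induced by semisimilarities of a formed space, and $\G$ is a $T$-orbit of totally singular $k$-spaces, of non-degenerate $k$-spaces, or (for orthogonal spaces with $q$ even) of non-singular $1$-spaces.
\item[(2)] $T=PSL_d(q)$ and $\G$ is the set of all $k$-spaces.
\item[(3)] $T=Sp_d(q)$ with $q$ even, and $T_\alpha=O^\pm_d(q)$.
\item[(4)] $T=P\Omega_{2k}^\pm(q)$ with $k$ odd, and $\G$ consists of decompositions of $V$ into two totally singular $k$-spaces, or into two perpendicular non-isometric $k$-spaces.
\item[(5)] $X$ involves an exceptional graph automorphism. Here either $T=Sp_4(q)$ and $X_\alpha$ is soluble, or $T=P\Omega_8^+(q)$ and $T_\alpha$ is a parabolic subgroup $P_2$ or $P_{1,3,4}$.
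\end{itemize}
In (1), $\G$ is a full isometry class of subspaces, except that the maximal totally singular subspaces of an orthogonal space of plus type form two orbits. If $U\in\G$ is non-degenerate and $d=2k$, then primitivity forces $U^\perp\notin\G$. In that case, interchanging $U$ and $U^\perp$ if necessary, we assume that $U^\perp$ is not of minus type.

\subsection{Action on subspaces of a formed space}

Put $\epsilon=1$ for orthogonal spaces and $\epsilon=0$ otherwise, and let
\[
\ell_0=\left\lceil\frac{d-\epsilon}k\right\rceil,\qquad q_1=|\F|.
\]
Bounds like the one in (i) below were known for algebraic groups \cite{BGS17}, and for finite groups when $k\le2$ \cite{MRD}. For general $k$, the bound in \cite{HLM} is $d/k+11$ for the simple group.

\begin{prop}\label{forms}
Let $\G$ be as in {\rm(1)}, and let $A$ be the group induced on $\G$ by all the semisimilarities preserving it.
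\begin{itemize}
\item[(i)] If $V$ has Witt index at least $3k$, then $b(A)\le\ell_0$. If moreover $\ell_0\ge13$, then $r(A,\ell_0)\ge48\,q_1^{kd/2}$.
\item[(ii)] If $V$ has Witt index less than $3k$, then $b(A)\le8$.
\end{itemize}
\end{prop}

\begin{proof}
We use the following construction repeatedly. Let $S_0=E\oplus F$ be a hyperbolic subspace, where $E$ and $F$ are totally singular with dual bases $x_1,\dots,x_k$ and $y_1,\dots,y_k$. Given $z_1,\dots,z_k\in S_0^\perp$, put
\begin{equation}\label{graph}
u_i=x_i+\sum_jc_{ij}y_j+z_i\qquad(1\le i\le k).
\end{equation}
The $c_{ij}$ with $i<j$ may be chosen freely, and the others can then be chosen to give $\langle u_1,\dots,u_k\rangle$ any prescribed form of the relevant type, possibly degenerate. In particular we can make this subspace lie in $\G$, provided that $E\in\G$ in the two-orbit case. We call it a \emph{graph with tails} $z_i$. An isometry fixing $S_0$ pointwise and the graph setwise fixes each $u_i$, since vectors of the graph are determined by their inner products with $F$. It therefore fixes the tails.

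\step{Proof of {\rm(i)}: four subspaces.}
Let $U=\F^k$ carry the form of a member of $\G$. Let $\beta$ be its sesquilinear form if this is non-degenerate, and any non-degenerate sesquilinear form on $\F^k$ otherwise. On the direct sum $S$ of four copies $U_1,\dots,U_4$ of $U$, extend the given forms by
\[
(x^{(i)},y^{(j)})=\beta(x,M_{ij}y)\qquad(i<j),
\]
where $x^{(i)}$ is the copy of $x$ in $U_i$, and
\[
M_{12}=M_{13}=M_{14}=M_{23}=1,\qquad M_{24}=\omega+J,\qquad M_{34}=M_{24}+1+J^T.
\]
For non-singular $1$-spaces in characteristic $2$, take instead $M_{23}=0$, $M_{24}=1$, $M_{34}=\omega$.

The space $S$ contains a hyperbolic subspace $S_0$ of dimension $2k$. If $U$ is totally singular, take $U_1\oplus U_2$. Otherwise $\{x^{(2)}-x^{(3)}:x\in U\}$ is totally singular, and it pairs perfectly with $U_4$ because $M_{24}-M_{34}$ is invertible. Write $S=S_0\perp S'$. By \eqref{graph} with zero tails, the $2k$-dimensional space $S'$ embeds in a hyperbolic space of dimension $4k$. So we may regard $S$ as a subspace of $V$, with each $U_i$ in $\G$.

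Let $g$ be a semisimilarity fixing each $U_i$, and view its restrictions $g_i$ as maps on $\F^k$. The pairings with $U_1$ show that $g_2=g_3=g_4=h$, say. The pair $2\le i<j$ with $M_{ij}=1$ shows that $h$ is a semisimilarity of $\beta$ with the same multiplier as $g$. It follows that $g_1=h$ and that $h$ commutes with every $M_{ij}$. By Lemma \ref{rigid}(i), $g$ is linear and is a scalar on $S$. We may assume that this scalar is $1$.

\step{Proof of {\rm(i)}: completion and counting.}
If $\epsilon=0$ put $V'=V$. If $\epsilon=1$, then $\dim S^\perp\ge3$, so $S^\perp$ contains a singular vector $v\ne0$; put $V'=v^\perp$. An isometry fixing $v^\perp$ pointwise has the form $x\mapsto x+c(x,v)v$, and this preserves $Q$ only if $c=0$. So in both cases the pointwise stabilizer of $V'$ is trivial. Add $\ell_0-4$ graphs whose tails, taken in order, form a basis of $V'\cap S_0^\perp$ modulo $S'$ followed by zeros. The result is a base of size $\ell_0$.

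Now let $\ell_0\ge13$, so that $d'=d-\epsilon\ge12k+1$. Let $S^*$ be the span of the first $\ell_0-3$ subspaces. Then $\dim S^*\ge d'-3k$. We may add arbitrary elements of $S^*\cap S_0^\perp$ to the $3k$ tails of the last three graphs. This gives at least $q_1^{3k(d'-5k)}$ different ordered bases.

Two of these lie in the same orbit only if they are related by an isometry fixing $S^*$ pointwise. If $S^*$ has codimension $j$, there are at most $q_1^{j(j+1)/2}$ such isometries. Indeed, when a basis of $S^*$ is extended one vector at a time, the image of each new vector has prescribed inner products with the images of all the earlier ones. Since $j\le3k+1$,
\[
\log_{q_1}r(A,\ell_0)-\frac{kd}2\ge3k(d'-5k)-\frac{(3k+1)(3k+2)}2-\frac{k(d'+1)}2\ge\frac{21k^2-5k-2}2\ge7.
\]
This proves (i). For (ii), note that $d\le6k$.

\step{Proof of {\rm(ii)}: non-degenerate subspaces.}
(Non-singular $1$-spaces in orthogonal spaces are covered by (i).) Choose $U\in\G$, and let $h$ be the smaller of $k$ and the Witt index of $U^\perp$. Our conventions give $h\ge1$ and $h\ge(k-1)/2$, so $k\le3h$. Write $U^\perp=(E\oplus F)\perp R$, where $E,F$ are totally singular of dimension $h$. If $M\colon U\to U^\perp$ has totally singular image, then $\{u+Mu:u\in U\}$ lies in $\G$. An element $g$ fixing $U$ fixes this subspace precisely when $gM=Mg$.

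Take $U$, the subspaces given by a rigid family of maps $U\to E$, and the subspace given by one surjection $U\to F$. Their stabilizer acts by scalars on $U\oplus E\oplus F$. If $h=k$ we have used five subspaces, and three graphs whose tails span $R$ complete a base. If $h<k$ we have used at most six, and $\dim R\le2$. For each $z$ in a basis of $R$, use one further map, from $U$ onto the span of a singular vector $x_1+cy_1+z$. This gives a base of size at most $6+\dim R$.

\step{Proof of {\rm(ii)}: totally singular subspaces.}
Choose $S_0=E\oplus F$ as in \eqref{graph}, with $E\in\G$. If $k=1$, take $E$, $F$ and graphs with tails $z_1,\dots,z_{d-2},\omega z_1$, where the $z_i$ form a basis of $S_0^\perp$. An element fixing these $d+1\le7$ points can be scaled to fix $x_1$. It then fixes all the tails, so it is a linear isometry, and hence it is trivial.

Let $k\ge2$. We write $k=k_1+k_2+k_3$ as follows. If $V$ is orthogonal and $d=2k$, take the $k_i$ all of the same parity, with $k_3\le1$ and $k_1-k_2\in\{0,2\}$. Otherwise take $(\lceil k/2\rceil,\lfloor k/2\rfloor,0)$. In all cases $k_2\le k_1\le3k_2$. Split the bases of $E$ and $F$ into consecutive parts of these sizes, spanning subspaces $E_i$ and $F_i$. The four subspaces
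\[
E,\qquad E_1+F_2+F_3,\qquad F_1+E_2+F_3,\qquad F_1+F_2+E_3
\]
lie in $\G$, and their pairwise intersections are the $E_i$ and $F_i$. Let $g$ fix them. A graph has the form $\{x+Cx+Zx:x\in E\}$ with $C\colon E\to F$ and $Z\colon E\to S_0^\perp$. If $g$ fixes it, then $g$ commutes with each component $C_{ij}\colon E_i\to F_j$.

Choose four graphs such that their tails span $S_0^\perp$, the maps $C_{12}$ form a rigid family, some $C_{11}$ is non-zero, and some $C_{13}$ is onto. The components $C_{12}$ and $C_{13}$ can be chosen freely. If $k_1\ge2$, we make $C_{11}$ non-zero by taking $c_{12}=1$. If $k=2$ we take $c_{11}\ne0$, which in the orthogonal case is achieved by making the first tail non-singular.

By rigidity, $g$ is linear and can be scaled to be trivial on $E_1\oplus F_2$. It then acts on $F_1\oplus E_2$ as its multiplier, which is $1$ since some $C_{11}\ne0$. Using $C_{13}$ we see that $g$ is trivial on $F_3$, hence on $E_3$. Finally $g$ fixes the tails. So the eight subspaces form a base.
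\end{proof}

The order formulae for the simple group $T$ of a formed space give
\begin{equation}\label{order}
|T|\ge\tfrac15q_1^{d(d+1)/2},\qquad|T|\ge\tfrac15q_1^{d(d-1)/2},\qquad|T|\ge\tfrac12q_1^{(d^2-2)/2}
\end{equation}
in the symplectic, the orthogonal, and the two Hermitian cases respectively.

\begin{lem}\label{deg}
In case {\rm(1)}, if $\ell_0\ge9$ then $m^{\ell_0}\le|T|^2$.
\end{lem}

\begin{proof}
We have $d\ge8k+1+\epsilon$ and $k\ell_0\le d+k-1-\epsilon$. Also $m\le Cq_1^{k(d-k)}$, where $C=\prod_{i=1}^k(1-q^{-i})^{-1}\le2^k$.

In the symplectic case $m^{1/k}\le q_1^{d-k+1}$, so $m^{\ell_0}\le q_1^{d^2}$. In the Hermitian cases $m^{1/k}\le q_1^{d-k+1/2}$, so $m^{\ell_0}\le q_1^{d^2-d/2}$.

In the orthogonal case $m^{1/k}\le\theta q^{d-k+1}$, where $\theta=0.82$ if $q=2$ and $k\ge2$, and $\theta=0.52$ otherwise. (For $q=2$ and $k=1$ use $m\le2^{d-1}+2^{d/2-1}$.) Hence $m^{\ell_0}\le\theta^{d+k-2}q^{d^2-d}\le q^{d^2-d}/25$. In each case \eqref{order} applies.
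\end{proof}

\subsection{Proof of Theorem \ref{classical}}

Recall that we may assume $b(X)\ge9$.

\step{Case {\rm(1)}.}
By Proposition \ref{forms}, $9\le b(X)\le\ell_0$, and Lemma \ref{deg} applies. If $\ell_0\le12$, then $|T|\ge m\cdot m^{\ell_0-7}$ and $m\ge48$, so (A) holds. If $\ell_0\ge13$, then $r(X,\ell_0)\ge48q_1^{kd/2}\ge48\sqrt m$, so (B) holds.

\step{Case {\rm(2)}.}
We use the construction in \cite[Theorem 3.3]{HLM}. Write $V=U_1\oplus\dots\oplus U_a\oplus R$, where each $U_i$ is a copy of $\F^k$ and $\dim R<k$. Take the $U_i$, the diagonal of their sum, and the graphs of $\omega+J$ and $J^T$ viewed as maps $U_1\to U_2$. By Lemma \ref{rigid}(i), a semilinear map fixing these subspaces is a scalar on $\sum U_i$.

If $R\ne0$, add a $k$-space between $R$ and $R+U_1$, and a $k$-space in $R+U_2$ which projects onto $R$ and meets $R$ trivially. These two subspaces meet trivially, and it follows that the map is the same scalar on $R$. So $b(P\G L_d(q))\le\lceil d/k\rceil+4$.

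If $X\not\le P\G L_d(q)$ then $d=2k$, and one more point gives $b(X)\le7$. We may therefore assume that $X\le P\G L_d(q)$ and $d>4k$. As $m\le q^{dk}$, we get $48m^{b(X)-7}\le48q^{d^2-2dk}\le\frac12q^{d^2-2}\le|T|$.

\step{Case {\rm(3)}.}
Identify $\G$ with the quadratic forms of a given type polarizing to the symplectic form. Fix $Q\in\G$. If $Q(w)=0$ then $Q+(w,\cdot)^2\in\G$, and an element fixing both forms fixes $w$. Choose a basis of $V$ consisting of singular vectors, two of which have inner product a generator of $\F_q^*$. This gives $b(X)\le d+1$, so $d\ge8$.

As in Proposition \ref{forms}(i), it is enough to use such a basis of $v^\perp$ for a singular vector $v\ne0$. Hence $b(X)\le d$. Since $m\le\frac{17}{32}q^d$ and $|T|\ge\frac23q^{d(d+1)/2}$, inequality \eqref{B} holds.

\step{Cases {\rm(4)} and {\rm(5)}.}
Soluble stabilizers are covered by \cite{B21}. In the other cases we find a subgroup $X_0$ of index at most $3$ with $b(X_0)\le7$. The stabilizer in $X$ of a base for $X_0$ has order at most $3$, so $b(X)\le8$.

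In (4), let $X_0$ be the subgroup preserving each of the two $T$-orbits of summands. For non-degenerate summands, the construction in Proposition \ref{forms}(ii) has $\dim R=1$ and uses at most seven subspaces. For totally singular summands, the three decompositions
\[
\{E,F\},\quad\{E_1+F_2+F_3,\ F_1+E_2+E_3\},\quad\{F_1+E_2+F_3,\ E_1+F_2+E_3\}
\]
determine all the $E_i$ and $F_i$, and four more decompositions supply the four graphs.

In (5), let $X_0$ be the subgroup induced by semisimilarities. Then $\G$ maps $X_0$-equivariantly onto the set of totally singular $k$-spaces, where $d=8$ and $k\in\{2,3\}$. Here $(k_1,k_2)$ is $(1,1)$ or $(2,1)$, and $d-2k\le3k$. So three graphs suffice in place of four. \qed

\section{Non-affine primitive permutation groups}\label{s:nonaff}

\begin{thm}\label{nonaffine}
If $G$ is primitive and not of affine type, then $b(G)\le\max\{2\lambda(G),\lambda(G)+8\}$.
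\end{thm}

Write $\lambda=\lambda(G)$ and $\ell=\lfloor\max\{2\lambda,\lambda+8\}\rfloor$, so that $\ell>2\lambda-1$ and $\ell>\lambda+7$. By the O'Nan--Scott theorem \cite{LPS}, either $G$ has twisted wreath type, or $T^t\le G\le X\wr\Sym(t)$ in product action with $t\ge1$. In the latter case $X$ is primitive of almost simple or diagonal type with socle $T$, and $G$ is transitive on the coordinates. Lemma \ref{wr} then applies with $c=|T|$.

\subsection{The case when $X$ is almost simple}

By the proof of Cameron's conjecture \cite{B07,BGS11,BLS,BOW}, we have $b(X)\le7$ unless the action of $X$ is equivalent to one of those in Theorems \ref{alt} and \ref{classical}. So $X$ always satisfies (A) or (B). Now Lemma \ref{wr}(ii), or Lemma \ref{wr}(iii) with $\delta=1$, gives $b(G)\le\ell$.

\subsection{The case when $X$ has diagonal type}

Here $T=S^s$ with $S$ simple, and $m=|S|^{s-1}$. Fawcett \cite[Theorem 1.3]{Fa} proved that $b(X)\le\lceil\lambda(X)\rceil+2$. If $s\le8$, then $|X|\le|S|^s|\mathrm{Out}(S)|\,s!\le|S|^{2s}$. So $b(X)\le6$ and Lemma \ref{wr}(ii) applies.

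Let $s\ge9$. The points of $\G$ are the elements of $S^s$ modulo left multiplication by the diagonal subgroup. The group $G$ induces a transitive group $R$ on the $st$ simple factors of its socle, which we call positions. Since $|G|\ge|S|^{st}|R|$, inequality \eqref{dist} provides a distinguishing colouring for $R$ with colours in $S^j$, for some integer $j<\lambda+1$.

Let $S=\langle x,y\rangle$. As in \cite{HLM}, begin with the three points of $\G^t$ whose coordinates are all equal to $[1,\dots,1]$, to $[1,x,\dots,x]$ and to $[1,y,\dots,y]$ respectively. Normalize points of $\G$ to have first entry $1$. The stabilizer of the three points then acts simply by permuting positions, and it preserves the set of first positions.

Use $j$ more points to record the colours of all positions other than the first ones. A further $j'$ points determine, in each of the $t$ coordinates, a multiset of $s-1\ge8$ elements of $S^{j'}$. There are at least $|S|^{8j'}/8!\ge|S|^{8j'-3}$ such multisets. So with $j'=\lceil(j+3)/8\rceil$ they can encode the colours of the first positions. Therefore
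\[
b(G)\le3+j+j'<\tfrac98\lambda+\tfrac{11}2\le\max\{2\lambda,\lambda+8\}.
\]

\subsection{Twisted wreath type}

Here $G$ has a regular normal subgroup $S^t$ with $S$ simple. A point stabilizer $H$ acts on it as a subgroup of $\mathrm{Aut}(S)\wr\Sym(t)$, transitively on the coordinates. Since $S$ is $2$-generated, $r(\mathrm{Aut}(S),7)\ge|S|^5$. By Lemma \ref{wr}(i), $b(G)\le1+b(H)\le\lambda(H)+9=\lambda+8$. Theorem \ref{nonaffine} is proved.

\section{Affine primitive permutation groups}\label{s:aff}

If $G=VH$ is affine with point stabilizer $H$, then $b(G)=b(H)+1$ and $\lambda(G)=\lambda(H)+1$, where $H$ acts on $V$. So the following result completes the proof of Theorem \ref{main}.

\begin{thm}\label{affine}
Let $H\le GL(V)$ be irreducible, where $V$ is a finite vector space over $\F_p$. If $\ell$ is an integer with $\ell>2\lambda(H)$ and $\ell>\lambda(H)+7$, then $b(H)\le\ell$.
\end{thm}

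The outline follows \cite{LS} for primitive linear groups and \cite{DHM} for imprimitive ones. The main external input is the following.

\begin{thm}[Lee and Liebeck {\cite[Theorem 1]{LL}}]\label{ll}
Let $K\le GL_d(q)$, and suppose that $E(K)$ is quasisimple and absolutely irreducible. Then $b(K)\le6$, unless $E(K)$ is an alternating group on its fully deleted permutation module, or a classical group with natural module of dimension $d$ over a subfield of $\F_q$.
\end{thm}

\subsection{Tensor products and dominant subgroups}

\begin{lem}\label{tensor}
Let $K$ be a group of semilinear maps $g\otimes h$ on $U\otimes W$, where $a=\dim U\le\dim W$. Let $K_W$ be the group of all maps $h$ that occur, and put $b_0=b(K_W\cap GL(W))$. Then $b(K)\le\max\{4,\lceil b_0/a\rceil+1\}$.
\end{lem}

\begin{proof}
Choose a subspace $B\le W$ of dimension $\max\{a,b_0\}$ containing a base for $K_W\cap GL(W)$. Regard a rigid family of maps $U^*\to B$ as vectors in $U\otimes W$. An element fixing these vectors can be written as $1\otimes h$ with $h$ linear and trivial on $B$. Hence $h=1$.
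\end{proof}

\begin{lem}\label{semi}
If $K\le\G L_d(q)$ and $b(K\cap GL_d(q))\le6$, then $r(K,7)\ge48$.
\end{lem}

\begin{proof}
Let $q=p^f$ and $b=\min\{6,d\}$. Choose $b$ vectors whose stabilizer $S$ meets $GL_d(q)$ trivially, so that $|S|\le f$. The space $Y$ of $(7-b)$-tuples of vectors has at least $q^6$ elements, and a non-linear semilinear map fixes at most $|Y|^{1/2}$ of them. So $S$ has at least $|Y|/f-|Y|^{1/2}\ge q^3(q^3/f-1)\ge56$ regular orbits on $Y$.
\end{proof}

Let $(L,W)$ be either a quasisimple classical group with its natural module over a field $\F$, or $\Alt(N)$ with its fully deleted permutation module over $\F=\F_p$. We always assume that $e=\dim_\F W\ge7$, and we write $\bar L=L/Z(L)$. We say that $L$ acts \emph{naturally with multiplicity $a$} on $V$ if $V\cong W^a$ as an $\F_pL$-module.

In that case $V=U\otimes_\F W$ with $\dim U=a$, and the centralizer of $L$ is $GL(U)$. The normalizer of $L$ consists of semilinear maps $g\otimes h$. Here $h$ lies in $\G L(W)$, in the group of semisimilarities, or in $\F_p^*\times\Sym(N)$, according to the type of $L$.

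We call $L$ \emph{dominant} in $K\le GL(V)$ if it acts naturally, is a normal subgroup of $K$, and satisfies
\begin{equation}\label{dom}
e>5a\quad\text{($L$ classical)},\qquad N>p^{3a}\quad\text{($L$ alternating)}.
\end{equation}
Inequality \eqref{dom} implies that $a\le e$ and $|\bar L|>|GL(U)|$.

\begin{lem}\label{nat}
Suppose that $K$ normalizes a group $L$ acting naturally with multiplicity $a\le e$. Then $b(K)\le\max\{4,\lceil e/a\rceil+1\}$. If $L=\Alt(N)$, then also $b(K)\le\lceil\log_{p^a}N\rceil+3$. In particular, \eqref{dom} holds if $b(K)\ge7$.
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{tensor}. Let $L=\Alt(N)$, and let $w_1,w_2\in W$ be the images of $(1,-1,0,\dots,0)$ and $(1,0,-1,0,\dots,0)$. If $a=1$, take these two vectors. Otherwise take a rigid family of three maps from $U^*$ to an $a$-space containing them. The stabilizer consists of maps $1\otimes\sigma$ with $\sigma\in\Sym(N)$ fixing $1$, $2$ and $3$.

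A further $j$ vectors of $V$ amount to $ja$ vectors of $W$. If $p^{ja}\ge N$, we can choose these to separate the points $2,\dots,N$, using the first coordinate to make the coordinate sums zero. This forces $\sigma=1$.
\end{proof}

\subsection{Primitive linear groups}

\begin{prop}\label{prim}
Let $V=\F_q^d$. Suppose that $K\le\G L(V)$ preserves no proper non-zero $\F_q$-subspace, and no decomposition of $V$ as a direct sum of proper $\F_q$-subspaces. Then either $r(K,7)\ge48$ or $K$ has a dominant subgroup.
\end{prop}

\begin{proof}
We use induction on $d$. Put $Z=\F_q^*$ and $K_0=K\cap GL(V)$. Perfect subgroups of $KZ$ lie in $K$, so we may assume that $Z\le K$. By Lemma \ref{semi} we may assume that $b(K_0)\ge7$, and so $d\ge7$.

Let $A/Z$ be a minimal normal subgroup of $K/Z$ inside $K_0/Z$. By Clifford's theorem $V$ is a homogeneous $\F_qA$-module, so $A$ spans a simple algebra. If the centre of this algebra is larger than $\F_q$, we apply induction over that field. Otherwise $K$ preserves a non-trivial tensor decomposition, or $A$ is absolutely irreducible. This leaves four cases; see \cite[Chapter 4]{KL} for the structural facts used.

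\step{Tensor products.}
Let $K$ preserve $V=U'\otimes V'$, where $2\le u=\dim U'\le\dim V'$, and put $K'=K_{V'}$. By Lemma \ref{tensor}, $b(K')>5u\ge10$. By induction $K'$ has a dominant subgroup $L$, of multiplicity $a'$ say. Lemma \ref{nat} gives $\lceil e/a'\rceil\ge5u$, so $ua'\le e$.

Now $K$ normalizes $1\otimes L$, which acts naturally with multiplicity $a=ua'$. By Lemma \ref{nat}, inequality \eqref{dom} holds, and so $|\bar L|>|GL(U')|$. The group $\{h:1\otimes h\in K_0\}$ is normal of index at most $|GL(U')|$ in $K'\cap GL(V')$, so it contains $L$. Thus $1\otimes L$ is dominant in $K$.

\step{$A$ is absolutely irreducible and $A/Z$ is abelian.}
Here $d=s^j$ and $|A/Z|=d^2$ for a prime $s$ dividing $q-1$, and $K_0/A\le Sp_{2j}(s)$. Hence $2|K|<q^2s^{2j^2+3j}$. If $q=3$, then $K_0/A\le O^\pm_{2j}(2)$ and $2|K|<2^{2j^2+j+3}$.

A non-trivial element of $A$ has fixed space of dimension at most $d/s$. Each non-scalar $x\in K_0$ has a non-trivial commutator $[x,y]\in A$, and
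\begin{equation}\label{comm}
\mathrm{rank}([x,y]-1)\le2\,\mathrm{rank}(x-1).
\end{equation}
Non-linear elements fix at most $|V|^{1/2}$ vectors. So every non-trivial element of $K$ fixes a proportion at most $q^{-d(1-1/s)/2}$ of the vectors.

Consider separately the cases $s$ odd (where $s<q$), $s=2$ with $q\ge5$, and $q=3$. The bounds on $|K|$ give $2|K|\le q^{7d(1-1/s)/2}$ unless $(q,d)=(3,8)$. So at least half of all $7$-tuples are bases. The same is true when $(q,d)=(3,8)$, because then every linearly independent $7$-tuple is a base. Hence $r(K,7)\ge|V|^7/(2|K|)\ge48$.

\step{$A$ is absolutely irreducible and $A/Z$ has $u\ge2$ non-abelian simple factors.}
Here $V=V_1^{\otimes u}$, and $K_0$ permutes the tensor factors. The tensor product of the $u$ copies of $GL(V_1)$ has a base of size $4$. For even $u$ this follows from Lemma \ref{tensor} applied to two equal halves, and for odd $u$ from one more application.

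The stabilizer $S$ in $K_0$ of such a base embeds in $\Sym(u)$. Let $1\ne x\in S$, and let $y\in GL(V)$ act as $1+J$ on one factor moved by $x$ and trivially on the others. The fixed space of $[x,y]$ has dimension $d/\dim V_1\le d/2$. By \eqref{comm}, $x$ fixes at most $|V|^{3/4}$ vectors. Since $u!-1<|V|^{1/2}$, the group $S$ has a base of size $2$. This contradicts $b(K_0)\ge7$.

\step{$A$ is absolutely irreducible and $A/Z$ is non-abelian simple.}
By Theorem \ref{ll}, $L=A'$ acts naturally on $V=\F_q\otimes_\F W$, with $e=d$ and multiplicity $a=[\F_q:\F]$. If $a>e$, apply Lemma \ref{tensor} to $K_0\le GL(W)\otimes\F_q^*$. This gives $b(K_0)\le4$, a contradiction. So $a\le e$, and $L$ is dominant by Lemma \ref{nat}.
\end{proof}

\subsection{Imprimitive linear groups and the proof of Theorem \ref{affine}}

Suppose that $b(H)>\ell$. By a \emph{system} we mean a decomposition $V=V_1\oplus\dots\oplus V_t$, with $t\ge1$, whose summands are permuted by $H$. Let $K$ be the group induced on $V_1$ by its stabilizer, and let $P$ be the transitive group induced on the summands. Then $H\le K\wr P$. By Lemma \ref{wr}(i), $r(K,7)<48$ for every system. In particular,
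\begin{equation}\label{seven}
b(K)\ge7\quad\text{for every system with }|V_1|\ge48.
\end{equation}
When $t$ is maximal, $K$ is primitive, and so it has a dominant subgroup by Proposition \ref{prim}. From now on fix a system with $t$ \emph{minimal} such that $K$ has a dominant subgroup $L$. Let $a$ be its multiplicity. Let $L_i\le GL(V_i)$ be the conjugates of $L$, with centralizers $GL(U_i)$. As $a\le e$, there is a vector $v_i\in V_i$ with trivial stabilizer in $GL(U_i)$.

For a block $\Delta$ of $P$, let $K_\Delta$ be the group induced on $V_\Delta=\bigoplus_{i\in\Delta}V_i$ by its stabilizer. It normalizes $L_\Delta=\prod_{i\in\Delta}L_i$. Call $\Delta$ \emph{full} if $K_\Delta\cap L_\Delta$ is not central in $L_\Delta$. In that case the derived subgroup $E_\Delta$ of $K_\Delta\cap L_\Delta$ projects onto every $L_i$. By Scott's lemma \cite[p.~328]{Sc}, $E_\Delta$ is a central product of quasisimple groups with simple quotient $\bar L$. The supports of these components partition $\Delta$, and $K_\Delta$ permutes them transitively.

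\step{Step 1. If $\Delta$ is full, then the $V_i$ with $i\in\Delta$ are the homogeneous components of $V_\Delta$ as an $\F_pE_\Delta$-module.}

Each $V_i$ is homogeneous, so a homogeneous component has the form $V_\Sigma$ for a block $\Sigma$. Suppose that $|\Sigma|>1$. The group $E_\Delta$ induces on $V_\Sigma$ a normal subgroup $L^*$ of $K_\Sigma$, acting naturally with multiplicity $a|\Sigma|$. If $a|\Sigma|\le e$, then $L^*$ is dominant by \eqref{seven} and Lemma \ref{nat}, contrary to the minimality of $t$.

So $V_\Sigma=\tilde U\otimes W$ with $\dim\tilde U>e$. A rigid family from $W^*$ to an $e$-dimensional subspace of $\tilde U$ gives three vectors whose stabilizer in $K_\Sigma$ centralizes $L^*$. Take $\sum_{i\in\Sigma}v_i$ as a fourth vector. An element of $K_\Sigma$ which fixes these four vectors and stabilizes some $V_i$ is trivial on $V_i$. Transport the four vectors to each translate of $V_\Sigma$ and sum over the translates. Lemma \ref{wr}(iv) now gives $b(H)\le\ell$, a contradiction.

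\step{Step 2. The block $\{1,\dots,t\}$ is full.}

Suppose not. Singletons are full, so there is a block $\Delta$ which is not full but has a full maximal proper sub-block. Let $\Delta_1,\dots,\Delta_s$ be the translates of this sub-block in $\Delta$, with $1\in\Delta_1$. The group $K_\Delta$ induces a primitive group $P'$ on them, with kernel $M$ say. Write $K_j=K_{\Delta_j}$, $E_j=E_{\Delta_j}$ and $C_j=C_{K_j}(E_j)$. By Step 1, $C_j\le\prod_{i\in\Delta_j}GL(U_i)$.

We claim that $M\le\prod_jC_j$. The group $K_j/C_j$ has a unique minimal normal subgroup $\bar E_j=E_jC_j/C_j$, and this has trivial centralizer. Suppose that the image $\bar M$ of $M$ in $\prod_jK_j/C_j$ is non-trivial. Then each projection of $\bar M$ is a non-trivial normal subgroup of $K_j/C_j$, and so has socle $\bar E_j$. Hence a minimal normal subgroup of $\bar M$ lies in $\prod_j\bar E_j$ and has $\bar L$ as a composition factor. It follows that $\bar L$ is a composition factor of
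\[
M\cap\prod_jE_jC_j\le L_\Delta\prod_{i\in\Delta}GL(U_i).
\]
But $\bar L$ is not a section of $\prod GL(U_i)$, since $|\bar L|>|GL(U_i)|$. So $M\cap L_\Delta$ is not central in $L_\Delta$, and $\Delta$ is full. This contradiction proves the claim.

Thus $\sum_{i\in\Delta}v_i$ has trivial stabilizer in $M$. We show next that $K_1$ has at least $D(P')$ orbits on $5$-tuples of vectors of $V_{\Delta_1}$. Colouring the $\Delta_j$ by these orbits then gives five vectors whose stabilizer lies in $M$. So $b(K_\Delta)\le6$, contradicting \eqref{seven}.

The positions of the zero vectors in a $5$-tuple distinguish $32$ orbits, so we may assume that $D(P')>32$. A primitive group not containing the alternating group has distinguishing number at most $4$ \cite{Do,Se}. Hence $P'\ge\Alt(s)$ and $s\ge D(P')>32$. By the claim, $K_1/C_1$ is a quotient of $\Alt(s-1)$ or $\Sym(s-1)$. Therefore $L=\Alt(N)$ with $N=s-1$.

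Fix $0\ne u\in U_1$. For $0\le i\le N/4$, let $w_i\in W$ be represented by a vector with $i$ entries $1$, another $i$ entries $-1$, and all other entries zero. The vectors $u\otimes w_i\in V_1$ lie in distinct $K_1$-orbits, since the largest number of equal entries, namely $N-2i$, is an invariant. So there are at least $(N/4)^2\ge s$ orbits already on pairs, as required.

\step{Step 3. Conclusion.}

Let $\Sigma\ni1$ be the support of a component of $E_{\{1,\dots,t\}}$. For $i\in\Sigma$, the constituents of $V_i$ under this component are twists of $W$ by automorphisms of $\bar L$. By Step 1, different $i$ give non-isomorphic modules over $\F_p$. Only the duality of a linear group and triality can change the isomorphism type of $W$ over $\F_p$. So one of the following holds:
\begin{itemize}
\item[(a)] $|\Sigma|=1$ and $L$ is alternating or linear;
\item[(b)] $|\Sigma|=1$ and $L$ is symplectic, orthogonal or unitary;
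\item[(c)] $|\Sigma|=2$, $L=SL(W)$ and $V_\Sigma\cong(W\oplus W^*)^a$;
\item[(d)] $|\Sigma|\le3$, $L=\Omega_8^+(q)$ and $a=1$.
\end{itemize}
In (a)--(c) we apply Lemma \ref{wr} to the system of translates of $V_\Sigma$, with $X=K_\Sigma$, $m=|V_\Sigma|\ge128$ and $c=|\bar L|$.

In (a) we use Lemma \ref{nat}. If $L=\Alt(N)$, then $c\ge(N/3)^N$ and $m\le p^{aN}$, so $b(X)<\log_mc+6$. If $L=SL_e(q)$, then $m^{b(X)-7}\le q^{e^2-5ae}$, while $c\ge\frac12q^{e^2-2}$. In both cases Lemma \ref{wr}(ii) applies.

In (b) and (c) we have $V_\Sigma=\F^a\otimes_\F\hat W$ for a formed space $\hat W$ of dimension $e$. In (b) it is $W$, and in (c) it is the split Hermitian space $W\oplus W^*$, with $\F$ now equal to $\F_q\times\F_q$. The elements of $X$ are maps $g\otimes h$ with $h$ a semisimilarity. Given a base consisting of totally singular $a$-subspaces of $\hat W$, choose injective maps $(\F^a)^*\to\hat W$ with these images. They form a base for $X$, and inequivalent bases of subspaces give inequivalent bases for $X$. So Proposition \ref{forms}, with $\ell_0=\lceil(e-\epsilon)/a\rceil\ge5$, gives
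\[
b(X)\le\max\{8,\ell_0\},\qquad r(X,\ell_0)\ge48\sqrt m\quad\text{if }\ell_0\ge13.
\]
Moreover $a(\ell_0-1)\le e-\epsilon-1$ and $m=q_1^{ae}$, so \eqref{order} gives $c^2\ge m^{\ell_0-1}$.

If $\ell_0\ge13$, then Lemma \ref{wr}(iii) applies with $\delta=0$. If $\ell_0\le8$, then $c\ge m^2\ge48m^{b(X)-7}$. If $9\le\ell_0\le12$, then $c\ge m^{(13-\ell_0)/2}m^{\ell_0-7}\ge48m^{b(X)-7}$, because $m\ge2^{12}$ when $\ell_0=12$. In the last two cases Lemma \ref{wr}(ii) applies.

In (d) we use the original system, with $c=|\bar L|^{1/3}\ge48$. Proposition \ref{forms}(i), applied as above, gives $b(K)\le7$. So Lemma \ref{wr}(ii) applies once more.

In every case $b(H)\le\ell$. This contradiction proves Theorem \ref{affine}, and with it Theorem \ref{main}. \qed

\section{Proofs of Proposition \ref{sharp} and Corollary \ref{cor}}\label{s:cor}

\begin{proof}[Proof of Proposition \ref{sharp}]
We extend the field of scalars in the symplectic example of \cite{HLM}. Put $j=b-2$. Let $q=p^a$, and let $e$ be the even member of $\{ja+1,ja+2\}$. Let $W$ be the natural module for $Sp_e(p)$. The group $H=\F_q^*\,Sp_e(p)$ spans $M_e(\F_q)$ over $\F_p$, so it is irreducible over $\F_p$ on $V=\F_q\otimes W$. Thus $G=VH$ is primitive.

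Any $j$ vectors of $V$ lie in $\F_q\otimes B$ for a subspace $B\le W$ of dimension at most $ja<e$. Some symplectic transvection fixes $B$ pointwise. Hence $b(H)\ge j+1$ and $b(G)\ge b$. On the other hand $|H|\le p^{a+e(e+1)/2}$, so
\[
2\lambda(G)\le2+\frac2e+\frac{e+1}a\le b+\frac5a.
\]
It remains to take $a>5/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main} because $\lambda(G)\ge1$. For (ii), if $16\le b(G)\le\lambda(G)+8$, then $\lambda(G)\ge8$, so the maximum in Theorem \ref{main} is $2\lambda(G)$ in any case.

Finally let $b\ge16$ and $0<\varepsilon<1$. By (ii), the group in Proposition \ref{sharp} satisfies $b\le b(G)\le2\lambda(G)<b+\varepsilon$. So it has base size exactly $b$, and the infimum is $b/2$.
\end{proof}

\end{document}
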